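# A short proof of the Bárány–Käenmäki–Morris theorem on almost multiplicative matrix semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Käenmäki and Morris proved that an almost multiplicative semigroup in $GL_2(\mathbb R)$ either is strongly conformal, or has an invariant unstable multicone and no parabolic elements. We give a one-page proof based on a single inequality, with explicit constants. We also give short proofs of their converse results and of their two theorems on equilibrium states. Our proof of their "three matrices lemma" needs only continuity of the potential. It therefore gives a quasi-Bernoulli measure that is not Gibbs for any continuous potential, which answers a question of Cuneo.

## 1. The theorem, previous work, and what is new

Let $\mathsf A\subset GL_2(\mathbb R)$ be nonempty, let $\mathcal S$ be the semigroup it generates, and put $\mathcal S^1=\mathcal S\cup\{I\}$. We use the Euclidean operator norm and write $\rho$ for the spectral radius. The semigroup is *almost multiplicative* if, for some $\kappa\in(0,1]$,

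$$\|AB\|\ge\kappa\|A\|\|B\|\qquad(A,B\in\mathcal S).\tag{1}$$

The same inequality then holds on $\mathcal S^1$.

Every $A\in GL_2(\mathbb R)$ is of exactly one of three types:

- *proximal*: its eigenvalues have different moduli;
- *parabolic*: it has a repeated eigenvalue and is not scalar;
- *conformal*: $\hat A:=|\det A|^{-1/2}A$ is conjugate to an orthogonal matrix.

A set is *strongly conformal* if all its elements are conformal with the same conjugating matrix.

For proximal $P$, let $u(P)$ and $s(P)$ be the eigenlines of the eigenvalues of larger and smaller modulus. Let $X_u$ and $X_s$ be the closures in $\mathbb{RP}^1$ of the sets of lines $u(P)$ and $s(P)$, where $P\in\mathcal S$ is proximal. We give $\mathbb{RP}^1$ the angle metric $d$, so that it has length $\pi$.

A *multicone* is a nonempty proper subset $C\subset\mathbb{RP}^1$ that is a finite union of closed arcs. It is *invariant* if $AC\subset C$ for all $A\in\mathsf A$, and *strongly invariant* if $AC\subset C^\circ$ for all $A\in\mathsf A$. It is *unstable* if $\mathcal S$ contains a proximal element and

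$$C\cap X_s=\emptyset,\qquad \partial C\cap X_u=\emptyset,\qquad\text{every component of $C$ meets }X_u.$$

The main theorem of [BKM] is the following. No compactness is assumed.

**Theorem 1** ([BKM, Theorem 2.1]). *If $\mathcal S$ is almost multiplicative, then exactly one of the following holds:*

1. *$\mathsf A$ is strongly conformal;*
2. *$\mathsf A$ has an invariant unstable multicone and $\mathcal S$ has no parabolic element.*

### Previous work

Avila, Bochi and Yoccoz [ABY] and Bochi and Gourmelon [BG] characterised uniform hyperbolicity and domination by strongly invariant multicones.

The only earlier proof of Theorem 1 that I know is the original one, [BKM, Lemmas 3.1–3.5]. It works in the closed semigroup $\overline{\mathbb R\mathcal S}$. If this has no rank-one element, the proof constructs a compact group and uses Haar measure. Otherwise it redefines $X_u$ and $X_s$ using all the rank-one elements, and shows that the two definitions agree. It then takes the forward orbit of a small neighbourhood of $X_u$. One compactness argument shows that this orbit stays away from $X_s$, and another shows that its boundary is finite.

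### What is new

We keep two ideas from [BKM]: rank-one limits, and the forward orbit of a neighbourhood of $X_u$. The new ingredient is the inequality

$$|\langle Au,s^\perp\rangle|\ge\kappa^2\|A\|\qquad(A\in\mathcal S^1,\ u\in X_u,\ s\in X_s).\tag{$*$}$$

Here and below, a line and a unit vector spanning it are denoted by the same letter, and $s^\perp$ is a unit normal to $s$.

Because its right side contains $\|A\|$, the inequality survives a perturbation of $u$ of a fixed size, uniformly in $A$. Separation from $X_s$ then follows from the triangle inequality, and finiteness from comparing lengths. The closed semigroup, the second definition of $X_u$ and $X_s$, and both compactness arguments disappear. We also obtain explicit bounds: the multicone has at most $\pi/\kappa^2$ components and lies at distance at least $\kappa^2/2$ from $X_s$.

Section 2 is the complete proof of Theorem 1. The later sections simplify the results that accompany it in [BKM].

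- Section 3 proves the converse and the resulting "if and only if" statements directly. The original proofs use [BG] and a lemma of Bochi and Morris.
- Section 4 proves the two theorems on equilibrium states and strengthens one of them from Hölder to continuous potentials. A short induction replaces the transfer operators and mixing estimates of [BKM, Section 5].

No result of [BKM] is used.

## 2. Proof of Theorem 1

The alternatives exclude each other, since a strongly conformal set generates no proximal matrix.

By (1), $\|A^n\|\ge\kappa^{n-1}\|A\|^n$. Taking $n$th roots gives

$$\rho(A)\ge\kappa\|A\|\qquad(A\in\mathcal S^1).\tag{2}$$

Applying (2) to $A^n$ shows that the powers of $A/\rho(A)$ are bounded. Hence **no element of $\mathcal S$ is parabolic**.

### Case 1: $\mathcal S$ has no proximal element

We use the classical extremal ellipse argument of Löwner and John [J]. Every element of the semigroup $T=\{\hat A:A\in\mathcal S^1\}$ has spectral radius $1$, so its norm is at most $1/\kappa$ by (2).

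Consider the positive semidefinite matrices $W$ such that $B^{\mathsf T}WB\le I$ for all $B\in T$. They form a compact convex set containing $\kappa^2I$. The determinant has a unique maximiser $W$ on this set. Indeed, if $W'$ were another, then $W^{-1}W'$ would have positive eigenvalues $t,1/t\ne1$, and

$$\det\tfrac12(W+W')=\tfrac14(2+t+t^{-1})\det W>\det W.$$

For $B\in T$, the matrix $B^{\mathsf T}WB$ lies in the same set and has the same determinant, so it equals $W$. Thus $W^{1/2}BW^{-1/2}$ is orthogonal for all $B\in T$, and $\mathsf A$ is strongly conformal.

### Case 2: $\mathcal S$ has a proximal element

**Step 1: the inequality $(*)$.** If $P$ is proximal with leading eigenvalue $\lambda$, then $(P/\lambda)^n$ tends to the projection $\Pi_P$ onto $u(P)$ along $s(P)$. Let $P,Q\in\mathcal S$ be proximal and let $A\in\mathcal S^1$. Apply (1) twice to $Q^nAP^n$ and pass to the limit:

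$$\|\Pi_QA\Pi_P\|\ge\kappa^2\|\Pi_Q\|\|A\|\|\Pi_P\|.$$

Write $\Pi_P=ua^{\mathsf T}$ and $\Pi_Q=b(s^\perp)^{\mathsf T}$, where $u=u(P)$, $s=s(Q)$, and $a,b$ are nonzero vectors. The left side is $|a||b|\,|\langle Au,s^\perp\rangle|$ and the right side is $|a||b|\,\kappa^2\|A\|$. This proves $(*)$ for these $u$ and $s$, and hence on $X_u\times X_s$ by continuity.

**Step 2: $AX_u\subset X_u$ for $A\in\mathcal S^1$.** In the same notation, $a$ is normal to $s(P)$. So the rank-one matrix $A\Pi_P$ has trace $\langle Au,a\rangle\ne0$, by $(*)$. It therefore has a simple leading eigenvalue, with eigenline $Au(P)$. Since $A(P/\lambda)^n\to A\Pi_P$, the matrices $AP^n$ are proximal for large $n$, and $u(AP^n)\to Au(P)$. Thus $Au(P)\in X_u$, and the claim follows by taking closures.

**Step 3: the multicone.** Put $\delta=\kappa^2/2$, let $J_u$ be the closed arc of radius $\delta$ about $u$, and set

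$$U=\bigcup_{A\in\mathcal S^1,\ u\in X_u}AJ_u,\qquad C=\overline U.$$

Clearly $C$ is invariant and $X_u\subset C^\circ$. If $v\in J_u$, choose the unit vectors so that $|v-u|\le\delta$. Then, for $s\in X_s$, $(*)$ gives

$$|\langle Av,s^\perp\rangle|\ge\kappa^2\|A\|-\delta\|A\|\ge\delta|Av|.$$

This says that $\sin d(Av,s)\ge\delta$. So $C$ lies at distance at least $\delta$ from the nonempty set $X_s$.

By Step 2, each arc $AJ_u$ meets the arc $J_{Au}\subset U$. Hence every component of $U$ contains an arc of length $\kappa^2$ centred in $X_u$. There are therefore at most $\pi/\kappa^2$ components. So $C$ is a finite union of closed arcs, each meeting $X_u$, and it is an invariant unstable multicone. ∎

## 3. The converse

For sets of matrices and lines, $HC$ denotes $\bigcup_{B\in H}BC$, and $H^k$ denotes the set of products of $k$ elements of $H$. Almost multiplicativity is unaffected by a change of basis.

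**Theorem 2** ([BKM, Propositions 2.2 and 2.3]).

(a) *Suppose $\mathsf A$ satisfies alternative 2 of Theorem 1. Let $\mathsf A_e$ be the set of its conformal elements and let $\mathsf A_h=\mathsf A\setminus\mathsf A_e$. Then $\mathsf A_h$ is nonempty and consists of proximal matrices, $\mathsf A_e$ is strongly conformal, and $\{\hat A:A\in\mathsf A_e\}$ generates a finite group $G$. If $\mathsf A_h$ is compact, it has a strongly invariant multicone that each element of $\mathsf A_e$ maps onto itself.*

(b) *Suppose $\mathsf A=\mathsf A_e\cup\mathsf A_h$, where $\mathsf A_h$ is nonempty and compact with a strongly invariant multicone $C$, and $\mathsf A_e$ is strongly conformal with $AC=C$ for all $A\in\mathsf A_e$. Then $\mathcal S$ is almost multiplicative.*

*Proof of (a).* Let $C$ be an invariant unstable multicone. Its boundary is finite, has at least two points, and avoids $X_u\cup X_s$. For $B\in\mathcal S$, and hence for its nonzero multiples,

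$$B\text{ is conformal}\iff BC=C\iff\text{some positive power of $B$ fixes a point of }\partial C.\tag{3}$$

Indeed, a conformal $B$ preserves arc length in suitable coordinates, so $BC\subset C$ forces $BC=C$. If $BC=C$, then $B$ permutes $\partial C$. Finally, a nonconformal $B$ is proximal, and its powers fix only $u(B)$ and $s(B)$, which are not in $\partial C$.

Let $G$ be the semigroup generated by $I$ and the matrices $\hat A$ with $A\in\mathsf A_e$. By (3), its elements map $C$ onto itself and are conformal. Those fixing $\partial C$ pointwise have the form $\operatorname{diag}(\pm1,\pm1)$ in a basis along two boundary lines. Every element has a power of this form, so $G$ is a group. It is finite because its action on $\partial C$ has finite kernel.

Averaging an inner product over $G$, we may assume that $G\subset O(2)$. So $\mathsf A_e$ is strongly conformal. Since $\mathcal S$ has a proximal element and no parabolic one, the assertions about the elements of $\mathsf A_h$ follow.

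Now let $\mathsf A_h$ be compact, and put $H=G\mathsf A_h$ and $m=\#\partial C$. We claim that $H^mC\subset C^\circ$. Otherwise there are $x_0\in C$ and $B_j\in H$ such that the points $x_j=B_jx_{j-1}$ satisfy $x_m\in\partial C$. Since $HC^\circ\subset C^\circ$, all of $x_0,\dots,x_m$ lie in $\partial C$, so $x_i=x_j$ for some $i<j$. By (3), $B_j\cdots B_{i+1}C=C$, and hence $B_jC=C$. Then an element of $\mathsf A_h$ maps $C$ onto itself, contradicting (3).

It remains to lower the exponent $m$ to $1$. Suppose $D$ is a $G$-invariant multicone with $HD\subset D$ and $H^kD\subset D^\circ$, where $k\ge2$. Let $V$ be the closed $\varepsilon$-neighbourhood of the compact set $H^{k-1}D\subset D$. For small $\varepsilon$, we have $HV\subset D^\circ$, and $D'=D\cup V$ is a $G$-invariant multicone. It satisfies $HD'\subset D'$ and

$$H^{k-1}D'\subset V^\circ\cup D^\circ\subset(D')^\circ.$$

Start from $D=C$ and $k=m$, and repeat until $k=1$. ∎

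*Proof of (b).* Choose coordinates in which $\mathsf A_e$ consists of similarities. Let $\eta>0$ be the distance from $\mathsf A_hC$ to $\mathbb{RP}^1\setminus C$. The closed set

$$K=\{x:d(x,\mathbb{RP}^1\setminus C)\ge\eta\}\subset C^\circ$$

is preserved by $\mathsf A_e$. Hence every element of $\mathcal S$ is a similarity or maps $C$ into $K$.

If (1) fails for every $\kappa$, there are norm-one multiples $A_n,B_n$ of elements of $\mathcal S$ with $A_nB_n\to0$. For large $n$ the matrix $B_n$ is not a similarity, so $B_nC\subset K$. Pass to a subsequence with $A_n\to A$ and $B_n\to B$. As $AB=0$, both limits have rank one and $\operatorname{im}B=\ker A$.

Take a line $x\in C$ other than $\ker B$. Then $B_nx\to\operatorname{im}B$, so $\operatorname{im}B\in K\subset C^\circ$.

Take a line $y\notin C$ other than $\operatorname{im}A$. The adjugate of $A$ has kernel $\operatorname{im}A$ and image $\ker A$. So the lines $A_n^{-1}y=\operatorname{adj}(A_n)y$, which lie outside $C$, converge to $\ker A$. Thus $\ker A\notin C^\circ$, a contradiction. ∎

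**Corollary 3** ([BKM, Corollaries 2.4 and 2.5]).

(a) *A compact set $\mathsf A$ has a strongly invariant multicone if and only if its elements are proximal and $\mathcal S$ is almost multiplicative.*

(b) *For finite $\mathsf A$, the semigroup $\mathcal S$ is almost multiplicative if and only if $\mathsf A$ is strongly conformal or decomposes as in Theorem 2(b).*

*Proof.* Combine Theorems 1 and 2. For (a), note also that a conformal matrix cannot map a multicone into its interior, since it preserves arc length in suitable coordinates. ∎

## 4. Equilibrium states

Now let $\mathsf A=(A_1,\dots,A_N)$ be a finite tuple. It is *irreducible* if no line is fixed by every $A_i$. Let $\sigma$ be the shift on $\Sigma=\{1,\dots,N\}^{\mathbb N}$. For a word $w=i_1\cdots i_n$, write $A_w=A_{i_1}\cdots A_{i_n}$ and let $[w]$ be its cylinder. The empty word has matrix $I$.

Put $S_nf=\sum_{j=0}^{n-1}f\circ\sigma^j$. We say that $f:\Sigma\to\mathbb R$ *tracks* $\mathsf A$ if

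$$L:=\sup_{n,x}\big|S_nf(x)-\log\|A_{x|_n}\|\big|<\infty.$$

The next lemma contains the three matrices lemma, [BKM, Lemma 4.6], where $f$ is assumed to be Hölder.

**Lemma 4.** *Suppose that a continuous $f$ tracks $\mathsf A$, that $A_z$ is scalar for some nonempty word $z$, and that $\mathcal S$ contains a proximal matrix. Then $\mathsf A$ is reducible.*

*Proof.* Replace $z$ by $zz$, multiply all the $A_i$ by one positive constant, and add its logarithm to $f$. In this way we may assume that $A_z=I$.

Put $F(w)=S_{|w|}f(wz^\infty)$. For each letter $i$, the numbers $F(z^ki)$ lie within $L$ of $\log\|A_i\|$. Choose a sequence of $k\to\infty$ along which $F(z^ki)$ converges for every $i$, say to $g_i$. By continuity of $f$, along this sequence,

$$F(wz^ki)=S_{|w|}f(wz^kiz^\infty)+F(z^ki)\longrightarrow F(w)+g_i.\tag{4}$$

Write $g(i_1\cdots i_n)=g_{i_1}+\dots+g_{i_n}$. We claim that for all words $v$ and $w$,

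$$\big|F(w)+g(v)-\log\|A_{wv}\|\big|\le L.\tag{5}$$

For empty $v$, this is the hypothesis. If it holds for $v$ and all $w$, substitute $wz^ki$ for $w$ and use (4) to obtain it for $iv$. This proves (5) by induction.

Take $w$ empty in (5), and replace each $A_i$ by $e^{-g_i}A_i$. All elements of $\mathcal S$ now have norm in $[e^{-L},e^L]$, so they all have spectral radius $1$. Such semigroups are studied in general by Protasov and Voynov [PV], but here a direct argument suffices.

The square of a proximal element is, in a suitable basis, $P=\operatorname{diag}(1,\theta)$ with $0<\theta<1$. In this basis, the top left entry of every $A\in\mathcal S$ satisfies

$$|A_{11}|=\rho\big(A\operatorname{diag}(1,0)\big)=\lim_n\rho(AP^n)=1.$$

Applying this to $AP^nB$ gives $A_{11}B_{11}+\theta^nA_{12}B_{21}\in\{1,-1\}$ for all $n$. Hence $A_{12}B_{21}=0$ for all $A,B\in\mathcal S$. So the matrices in $\mathcal S$ are all lower triangular or all upper triangular. ∎

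The last theorem uses two published facts, which were not needed above.

**Gibbs property** [FK, Proposition 1.2]. If $\mathsf A$ is irreducible and $t>0$, the sequence $t\log\|A_{x|_n}\|$ has a unique equilibrium state $\mu$. This is a $\sigma$-invariant probability measure, and for some constant $p_0$ it satisfies, uniformly in $w$,

$$\log\mu[w]=t\log\|A_w\|-|w|p_0+O(1).\tag{6}$$

**Domination** [BG, Theorem B]. If a compact set $H\subset GL_2(\mathbb R)$ has a strongly invariant multicone, there are $c>0$ and $\tau\in(0,1)$ such that

$$\gamma(B):=|\det B|/\|B\|^2\le c\tau^n\qquad(B\in H^n).$$

A measure $\mu$ is *quasi-Bernoulli* if $\mu[vw]/(\mu[v]\mu[w])$ is bounded away from $0$ and $\infty$. It is *Gibbs* for $\phi$ if $\log\mu[x|_n]=S_n\phi(x)-np+O(1)$ uniformly, for some constant $p$. This constant is necessarily the pressure of $\phi$.

**Theorem 5.** *Let $\mathsf A$ be irreducible and let $\mu$ be as above.*

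(a) *The following are equivalent: $\mu$ is quasi-Bernoulli; $\mathcal S$ is almost multiplicative; some $\mu$-a.e. continuous $f\in L^1(\mu)$ tracks $\mathsf A$.*

(b) *The following are equivalent:*

1. *$\mathsf A$ is strongly conformal or has a strongly invariant multicone;*
2. *a Hölder function tracks $\mathsf A$;*
3. *a continuous function tracks $\mathsf A$;*
4. *$\mu$ is Gibbs for a Hölder potential;*
5. *$\mu$ is Gibbs for a continuous potential.*

Part (a), together with Corollary 3(b), is [BKM, Theorem 2.8]. The equivalence of 1, 2 and 4 is [BKM, Theorem 2.9]. Conditions 3 and 5 strengthen that theorem.

*Proof.* By (6), $\mu$ is quasi-Bernoulli exactly when $\mathcal S$ is almost multiplicative. Also by (6), $\mu$ is Gibbs for $\phi$ with constant $p$ exactly when $(\phi-p+p_0)/t$ tracks $\mathsf A$. This gives 2⇔4 and 3⇔5. The implication 2⇒3 is trivial. If any function tracks $\mathsf A$, then (1) holds with $\kappa=e^{-3L}$.

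*3⇒1.* Suppose $\mathsf A$ is not strongly conformal. By Theorem 1, $\mathcal S$ has a proximal element and Theorem 2(a) applies. An element of $\mathsf A_e$ would have a scalar power, contradicting Lemma 4. So $\mathsf A=\mathsf A_h$ has a strongly invariant multicone.

*Construction of $f$.* It remains to construct the function in (a) when $\mathcal S$ is almost multiplicative, and to show that it is Hölder under condition 1. By Corollary 3, condition 1 implies almost multiplicativity.

Choose coordinates in which the conformal generators are similarities. If all generators are conformal, take $f(x)=\log\|A_{x_1}\|$. Otherwise use the notation of Theorem 2(a), and let $h(w)$ count the letters of $w$ whose matrices lie in $\mathsf A_h$. Domination of $G\mathsf A_h$ gives $\gamma(A_w)=O(\tau^{h(w)})$. Define the uniformly bounded functions

$$f_n(x)=\log\|A_{x_1\cdots x_n}\|-\log\|A_{x_2\cdots x_n}\|.$$

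Let $B,D$ be norm-one multiples of elements of $\mathcal S^1$. By the singular value decomposition, $B$ is within $\gamma(B)$ of a rank-one matrix $R$. Let the unit vector $v$ span the image of $R$. Since $\|A_iRD\|=|A_iv|\,\|RD\|$ and $\|BD\|\ge\kappa$,

$$\left|\frac{\|A_iBD\|}{\|BD\|}-|A_iv|\right|\le\frac{2\|A_i\|}{\kappa}\,\gamma(B).$$

The vector $v$ does not depend on $D$. Taking $i=x_1$ and $B$ proportional to $A_{x_2\cdots x_k}$, we obtain

$$|f_n(x)-f_m(y)|=O\big(\tau^{h(x|_k)}\big)\qquad\text{if }x|_k=y|_k\text{ and }m,n\ge k\ge1.\tag{7}$$

So $f_n(x)$ converges if $h(x|_k)\to\infty$. For every other $x$, the sequence $f_n(x)$ is eventually constant. Thus $f=\lim f_n$ is a bounded Borel function. It tracks $\mathsf A$ by (1), because

$$S_mf(x)=\lim_{n\to\infty}\log\frac{\|A_{x_1\cdots x_n}\|}{\|A_{x_{m+1}\cdots x_n}\|}.$$

By (7), $f$ is continuous at each $x$ with $h(x|_k)\to\infty$. These points have full measure: by (6), $\mu[wi]/\mu[w]$ is bounded below, so almost every $x$ contains every letter infinitely often. This proves (a).

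Finally, if $\mathsf A$ has a strongly invariant multicone, then $h(w)=|w|$ by Corollary 3(a). In this case (7) shows that $f$ is Hölder, which proves 1⇒2. ∎

### A question of Cuneo

Cuneo [C, Section 4.1] asked whether every quasi-Bernoulli measure on a one-sided full shift is Gibbs for some continuous potential. He noted that [BKM, Example 2.10(2)] rules out only Hölder potentials. The corresponding question for almost additive sequences is recorded as Question B in [HS]. The same example answers both questions negatively. I am not aware of an earlier answer.

**Corollary 6.** *There is a $\sigma$-invariant quasi-Bernoulli measure on $\{1,2,3\}^{\mathbb N}$ that is not Gibbs for any continuous potential.*

*Proof.* Take

$$A_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A_2=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad A_3=I.$$

The tuple is irreducible, since neither eigenvector $(1,\pm1)$ of $A_2$ is an eigenvector of $A_1$. The positive quadrant gives a strongly invariant multicone for $\{A_1,A_2\}$. So $\mu$ is quasi-Bernoulli, by Theorems 2(b) and 5(a). Condition 1 of Theorem 5(b) fails, because $A_1$ is proximal and $A_3=I$. Hence conditions 3 and 5 fail as well. ∎
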